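\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}{Example}
\def\qed{~\vrule height8pt width 5pt depth -1pt\medskip}

\begin{document}

\begin{center}
{\bf \large A short proof of Bell's theorem on stably Noetherian algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bell proved that a countably generated left Noetherian algebra over an uncountable algebraically closed field remains left Noetherian under every extension of the base field. We give a one-paragraph proof, using linear functionals and a single maximal ideal. Its only input is the Nullstellensatz for uncountable fields, whose short proof is included. The same argument applies to modules.
\end{abstract}

\section{Introduction}
Throughout, $k$ is a field, algebras are associative and unital, and $\otimes$ means $\otimes_k$. One says that a $k$-algebra $A$ is \emph{stably left Noetherian} when $A\otimes K$ is left Noetherian for every field $K$ containing $k$. This is stronger than being left Noetherian, even for fields \cite{V} and for finitely generated algebras \cite{RS}. Positive results include de Jong's theorem on locally finite graded algebras over algebraically closed fields \cite[Theorem 5.1]{ASZ} and Rogalski's work on algebras of polynomial growth \cite{Ro}. The subject of this note is the following result.

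\begin{thm} {\rm (Bell \cite[Theorem 1.2]{B})} \label{thm: main}
Suppose that $k$ is uncountable and algebraically closed. Then every countably generated left Noetherian $k$-algebra is stably left Noetherian.
\end{thm}

We know of two earlier proofs. Bell places a strictly ascending chain over a countably generated subalgebra $C$ of $K$ and specializes it at all maximal ideals of $C$. He shows that the maximal spectrum is not a countable union of proper closed sets, obtains a linear system that is solvable at a dense set of points, and lifts the solutions to the quotient field of $C$.

A shorter proof is due to Bell, Wu and Wu \cite[Lemma 2.1 and Theorem 2.2]{BWW}, who need only $\dim_k A<|k|$. They descend $A$ to the field generated by its structure constants and compare the cardinalities of transcendence bases over that field. Uniqueness of algebraic closures then gives a ring isomorphism $A\otimes F\cong A$ whenever $F\supseteq k$ is algebraically closed and $|F|=|k|$. To finish, they shrink $K$, pass to its algebraic closure, and descend the chain condition along a free ring extension.

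The proof given here uses no topology, field of definition, transcendence basis, isomorphism of fields or flat descent. It also yields the following statement, whose case $V=A$ is the form of Theorem \ref{thm: main} obtained in \cite{BWW}.

\begin{thm} \label{thm: mod}
Suppose that $k$ is uncountable and algebraically closed. Let $A$ be any $k$-algebra and let $V$ be a Noetherian left $A$-module with $\dim_k V<|k|$. Then $V\otimes K$ is a Noetherian $A\otimes K$-module for every field extension $K$ of $k$.
\end{thm}

In \S 2 we prove the Nullstellensatz in the form we need, and in \S 3 we prove the two theorems. The plan of specializing a countably generated ring of coefficients $C$ is Bell's, as is the device of enlarging such a ring before choosing a maximal ideal \cite[Proposition 3.3]{B}. What we add is the choice of $C$. Each strict inclusion in a chain is detected by a linear functional, and we put the values of these functionals into $C$. The chain then stays strict modulo \emph{every} maximal ideal of $C$, so there is no need to search for a good one. The functionals serve as an elementary substitute for generic freeness (cf.\ \cite{ASZ}). In \S 4 we give examples showing what the functionals and the hypotheses are for.

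\section{Background on the Nullstellensatz}
The following lemma and its proof are classical; see Amitsur \cite{A}.

\begin{lem} \label{lem: null}
Let $k$ be algebraically closed and let $C$ be a commutative $k$-algebra with $\dim_k C<|k|$. Then $C/M=k$ for each maximal ideal $M$ of $C$.
\end{lem}
{\bf Proof.} An element $t$ of the field $C/M$ that lies outside $k$ is transcendental over $k$. The elements $1/(t-\lambda)$, $\lambda\in k$, are then linearly independent over $k$: given a relation $\sum_i c_i/(t-\lambda_i)=0$ with distinct $\lambda_i$, clear denominators and substitute $\lambda_i$ for $t$ to get $c_i=0$. This contradicts $\dim_k C/M<|k|$. \qed

\section{Extension of scalars over uncountable fields}
A countably generated algebra is spanned by the words in its generators, and so has at most countable dimension. We regard $A$ as the subring $A\otimes 1$ of $A\otimes K$.

\vskip 2mm
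\noindent
{\bf Proof of Theorem \ref{thm: main}.} Let $A$ be countably generated and left Noetherian, and suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are left ideals of $A\otimes K$. These are $K$-subspaces, so we may choose $b_n\in I_{n+1}\setminus I_n$ and $K$-linear maps $f_n:A\otimes K\to K$ with
\[
f_n(I_n)=0,\qquad f_n(b_n)=1.
\]
Each $b_n$ is a finite sum of tensors and each $f_n(A)$ has at most countable dimension over $k$. Hence there is a countably generated $k$-subalgebra $C$ of $K$ such that
\[
b_n\in R:=A\otimes C\quad\mbox{and}\quad f_n(A)\subseteq C\qquad\mbox{for all }n.
\]
Let $M$ be any maximal ideal of $C$. By Lemma \ref{lem: null}, the ring $R/(A\otimes M)\cong A\otimes (C/M)$ is isomorphic to $A$, so the images in it of the left ideals $I_n\cap R$ are eventually constant. As $b_n\in I_{n+1}\cap R$, this gives $b_n\in I_n+A\otimes M$ for some $n$. Applying the $K$-linear map $f_n$, we find
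\[
1=f_n(b_n)\ \in\ f_n(I_n)+Mf_n(A)\ \subseteq\ M,
\]
a contradiction. \qed

\vskip 2mm
The argument uses the multiplication in $A$ only to know that the images of the $I_n\cap R$ are left ideals. It therefore carries over to modules.

\vskip 2mm
\noindent
{\bf Proof of Theorem \ref{thm: mod}.} Given submodules $I_1\subsetneq I_2\subsetneq\cdots$ of $V\otimes K$, choose $b_n$ and $f_n:V\otimes K\to K$ as above. Write each $b_n$ as a finite sum of tensors $v\otimes c$. Let $C$ be the $k$-subalgebra of $K$ generated by the scalars $c$ that occur and by the values of all the $f_n$ on a $k$-basis of $V$. Then $\dim_k C\le\max(\aleph_0,\dim_k V)<|k|$. For a maximal ideal $M$ of $C$, Lemma \ref{lem: null} shows that $(V\otimes C)/(V\otimes M)\cong V$ as $A$-modules. The images of the $A$-submodules $I_n\cap(V\otimes C)$ are thus eventually constant, so $b_n\in I_n+V\otimes M$ for some $n$. Applying $f_n$ gives $1\in M$, which is impossible. \qed

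\section{Examples}
Nothing in this section is needed for the proofs. The first example shows why $C$ has to contain more than the coefficients of the given elements.

\begin{exam}
A strict inclusion of left ideals can collapse under specialization if the values of the functional are left out of $C$.
\end{exam}
{\bf Proof.} Take $A=k[x]$ and $K=k(t)$, and let $I$ be the proper ideal of $K[x]$ generated by $1-tx$. The coefficients of this generator lie in $k[t]$, and modulo $t$ it generates the unit ideal. The only $K$-linear functional $f$ with $f(I)=0$ and $f(1)=1$ is evaluation at $x=t^{-1}$. Adjoining $f(A)$ to $k[t]$ gives $k[t,t^{-1}]$, which removes exactly the point $t=0$. \qed

\vskip 2mm
The hypotheses on $k$ and on the dimension enter only through Lemma \ref{lem: null}. The next example, which goes back to V\'amos \cite{V} (see also \cite[\S 1]{Ro}), shows that they are needed.

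\begin{exam}
Theorem \ref{thm: main} fails if $k$ is allowed to be countable or not algebraically closed. Theorem \ref{thm: mod} fails if $\dim_k V=|k|$ is allowed.
\end{exam}
{\bf Proof.} Let $K$ be the union of fields $k\subseteq K_1\subsetneq K_2\subsetneq\cdots$, and let $I_n$ be the kernel of $K\otimes K\to K\otimes_{K_n}K$. These ideals ascend, and for $u\in K_{n+1}\setminus K_n$ the element $u\otimes 1-1\otimes u$ lies in $I_{n+1}\setminus I_n$. Thus the Noetherian algebra $A=K$ is not stably left Noetherian.

Taking $k=\mathbb{C}(s)$ and $K_n=\mathbb{C}(s^{1/2^n})$ gives an example of countable dimension over an uncountable field. Taking $k$ algebraically closed and $K_n=k(t_1,\ldots,t_n)$, with the $t_i$ indeterminates, gives an example of dimension $|k|$. The latter is countably generated when $k$ is countable. \qed

\vskip 2mm
These algebras are not finitely generated. Bell \cite[Question 1]{B} asked whether every finitely generated left Noetherian algebra over an algebraically closed field is stably left Noetherian. Our argument does not settle this for countable fields, over which $C$ may have no homomorphism to $k$.

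\end{document}
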